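\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,a4}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newenvironment{proof}{\par\noindent{\bf Proof.\ }}{\qed}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ve}{\varepsilon}

\title{The tired frogs model on the real line:\\ A short proof of the limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the tired frogs model, wake mass spreads by the heat flow and is absorbed by
dormant mass, which in turn wakes up at random times. Klenke and Mytnik proved that
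the models with finitely many dormant colonies are tight as the colonies become dense,
and that every limit point solves a stochastic partial differential equation driven by
Poisson noise.

We give a short proof of this theorem, under weaker assumptions on the initial state.
Tightness follows from one pathwise bound on the growth of a colony. The noise is then
read off from the martingale property of the limit.
\end{abstract}

\section{Introduction}
\subsection{Motivation and Earlier Work}

Symbiotic branching describes two populations on the real line whose densities solve
\[
\partial_t u^i=\frac{c_i}{2}\,\partial_x^2u^i+\sqrt{\gamma u^1u^2}\;\dot W^i,\qquad i=1,2,
\]
where the two space-time white noises have correlation $\varrho$. For equal speeds
$c_1=c_2$, the system goes back to Dawson and Perkins \cite{DP} ($\varrho=0$) and to
Etheridge and Fleischmann \cite{EF}. In the limit $\gamma\to\infty$ the populations
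separate. This limit was studied on discrete site spaces in \cite{KM12,DM} and, for a
range of negative $\varrho$, on the real line in \cite{BHO}. These works rely on a
self-duality that is not available for unequal speeds.

Klenke and Mytnik \cite{KM} introduced the \emph{tired frogs model} for the case
$\gamma=\infty$, $\varrho=-1$, $c_1=1$, $c_2=0$. Wake frogs (type 1) follow the heat
flow and fall asleep on reaching a colony of dormant frogs (type 2). The whole colony
wakes up at a random time, chosen so that its size is a martingale. With finitely many
colonies the process is elementary. The main theorem of \cite{KM} passes from there to
a continuous distribution of dormant frogs. We know of no proof other than the original
one, and our purpose is to give a simpler one. Statements of \cite{KM} are numbered as
in the arXiv version.

\subsection{The model with discrete colonies}
\label{S1.2}

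We write $M_F$ for the finite measures on $\R$ with the weak topology, metrized by the
bounded Lipschitz distance, and $\nu(\phi)=\int\phi\,d\nu$. The Skorohod space of
c\`adl\`ag paths $[0,\infty)\to E$ is $D_E$. The class $C_b^2$ consists of the bounded
functions with two bounded continuous derivatives.

\begin{assumption}
\label{A}
The measures $X^1_0,X^2_0\in M_F$ have no atoms,
$\operatorname{supp}X^1_0\subset(-\infty,0]$ and $\operatorname{supp}X^2_0=[0,1]$.
\end{assumption}

This is implied by \cite[Assumption 1.6]{KM}, where both measures have densities. We
abbreviate $\mu:=X^2_0$ and $m:=X^1_0(\1)+X^2_0(\1)$.

Let $B$ be a standard Brownian motion and $p_t$ the heat kernel. The heat flow killed
at $z$ is
\begin{equation}
\label{E:S}
(S^z_t\nu)(\phi):=\int\nu(dy)\;\E\Big[\phi(y+\sqrt t\,B_1);\;
y+\sqrt t\max_{[0,1]}B<z\Big].
\end{equation}
For $t>0$, the reflection principle shows that $S^z_t\nu$ has the density
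\begin{equation}
\label{E:dens}
x\mapsto\1_{\{x<z\}}\int_{(-\infty,z)}\big(p_t(x-y)-p_t(2z-x-y)\big)\,\nu(dy).
\end{equation}

Fix $\eta\in(0,1]$. For $i=1,\dots,n:=\lceil1/\eta\rceil$, place a colony of size
$x_i:=\mu((z_i-\eta,z_i])>0$ at $z_i:=i\eta$. The colonies carry independent
\emph{thresholds} $W_i>0$ with
\begin{equation}
\label{E:W}
\P[W_i>w]=\frac{x_i}{x_i+w},\qquad w\ge0.
\end{equation}
Colony $i$ wakes up when it has absorbed the mass $W_i$. To be precise, let
$X^{1,\eta}_0:=X^1_0$ and $\tau_1:=0$, and define successively for $i=1,\dots,n$
\[
A^i_t:=\1_{\{t\ge\tau_i\}}\big(X^{1,\eta}_{\tau_i}-S^{z_i}_{t-\tau_i}X^{1,\eta}_{\tau_i}\big)(\1),
\qquad
\tau_{i+1}:=\inf\{t:\,A^i_t\ge W_i\},
\]
\[
X^{1,\eta}_t:=S^{z_i}_{t-\tau_i}X^{1,\eta}_{\tau_i}\quad\mbox{for }t\in[\tau_i,\tau_{i+1}),
\qquad
X^{1,\eta}_{\tau_{i+1}}:=X^{1,\eta}_{\tau_{i+1}-}+(x_i+W_i)\,\delta_{z_i}.
\]
The \emph{waking times} $\tau_2,\dots,\tau_{n+1}$ may be infinite. The finite ones are
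distinct, because $A^i$ is continuous and vanishes on $[0,\tau_i]$. After
$\tau_{n+1}$, the process $X^{1,\eta}$ follows the free heat flow. The dormant frogs
and their total mass are
\[
X^{2,\eta}_t:=\sum_{i=1}^nZ^i_t\,\delta_{z_i},\qquad
Z^i_t:=(x_i+A^i_t)\,\1_{\{t<\tau_{i+1}\}},\qquad
R^\eta_t:=X^{2,\eta}_t(\1).
\]
By \eqref{E:W}, colony $i$ wakes up at the rate $\partial_tA^i_t/Z^i_t$. Thus
$X^\eta=(X^{1,\eta},X^{2,\eta})$ is the approximating process of
\cite[Sections 1.2, 1.3 and 3.2]{KM}.

\subsection{Main Result}

For a pair $\nu=(\nu^1,\nu^2)$ of finite measures, let
$l:=\inf\{x:\,\nu^2((-\infty,x])>0\}\wedge1$ and
\[
I(\nu):=\frac{\frac12\partial_x^2\nu^1(\{l\})}{\nu^2(\{l\})}.
\]
Here $\partial_x^2\nu^1(\{l\})$ is the atom at $l$ of the generalized second derivative
of the density of $\nu^1$. If this density is smooth on $(-\infty,l]$ and vanishes on
$[l,\infty)$, the atom is minus its left derivative at $l$. We put $I(\nu):=0$ if the
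numerator is undefined or the denominator is zero.

\begin{theorem}[{\cite[Theorem 1.7]{KM}}]
\label{T}
Under Assumption~\ref{A}, the family $(X^\eta)_{\eta\in(0,1]}$ is tight in
$D_{M_F\times M_F}$. Every limit point $X=(X^1,X^2)$ as $\eta\downarrow0$ is a weak
solution of
\begin{equation}
\label{E:SPDE}
\begin{aligned}
X^1_t(\phi_1)&=X^1_0(\phi_1)+\int_0^tX^1_s\big(\tfrac12\phi_1''\big)\,ds+M_t(\phi_1),\\
X^2_t(\phi_2)&=X^2_0(\phi_2)-M_t(\phi_2),\qquad\qquad\phi_1,\phi_2\in C_b^2,
\end{aligned}
\end{equation}
with the square integrable martingales
\begin{equation}
\label{E:M}
M_t(\phi)=\int_0^t\int_0^\infty Y_{s-}\,\phi(\ell_{s-})\,\1_{[0,I(X_{s-})]}(a)\,\cM(ds,da).
\end{equation}
Here $\cM=\cN-ds\,da$ for a Poisson point process $\cN$ on $\R_+^2$ with intensity
$ds\,da$, and
\begin{equation}
\label{E:lY}
\ell_s:=\inf\big\{x:\,X^2_s((-\infty,x])>0\big\}\wedge1,\qquad Y_s:=X^2_s(\{\ell_s\}).
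\end{equation}
\end{theorem}

A weak solution is understood in the usual sense: on some filtered probability space,
$X$ is adapted, $\cN$ is Poisson with respect to the filtration, and \eqref{E:SPDE}
holds. Any finite upper bound on $\eta$ would do in place of $1$. Some bound is
implicit in \cite{KM}, since the only colony escapes to infinity as $\eta\to\infty$. As
in \cite{KM}, uniqueness is not asserted.

The proof differs from the original one in three places.
\begin{enumerate}
\item In \cite[Section 4]{KM}, tightness rests on a chain of probability estimates,
first for the wake mass in small intervals and then for the growth of colonies. We use
one deterministic inequality (Lemma~\ref{L:det}) and a union bound.
\item The front $\ell$ is controlled in \cite{KM} by separate lower bounds on the
thresholds (Proposition~3.9 and Lemma~4.7 there). We need no estimate on the front,
because $(\ell,Y)$ is a continuous function of $X^2$.
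\item In \cite[Lemmas 5.3--5.5]{KM}, the semimartingale characteristics are shown to
converge. We pass no compensator to the limit. The jump rate is forced by the fact that
the total dormant mass remains a martingale.
\end{enumerate}
Several ideas are taken from \cite{KM}: the thresholds, Gaussian test functions
combined with partial integration (Proposition~4.1 there), the control of downward by
upward moves of a martingale (Lemma~4.9), and the description of $X^1$ during an
excursion of $Y$ (Lemma~5.1). No result of \cite{KM} is used. Besides basic stochastic
calculus and weak convergence, we quote the tightness criteria of Aldous and Jakubowski,
the occupation times formula, and the representation of a point process by Poisson
noise. Each is stated where it is applied.

\subsection{Outline}

Section~\ref{S2} collects two elementary properties of $X^\eta$. Section~\ref{S3}
contains the main estimate and the proof of tightness. In Section~\ref{S4} we identify
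the limit points and complete the proof of Theorem~\ref{T}.

\section{Balance equation and martingales for the approximating processes}
\label{S2}

Each process is equipped with the usual augmentation of its natural filtration, and
$\int_0^t$ means $\int_{(0,t]}$.

\begin{lemma}
\label{L:bal}
Let $\psi:[0,t]\times\R\to\R$, $(u,x)\mapsto\psi_u(x)$, be bounded with bounded
continuous derivatives $\partial_u\psi$, $\psi'$ and $\psi''$. Then
\begin{equation}
\label{E:bal}
X^{1,\eta}_t(\psi_t)+\sum_{j=1}^n\int_0^t\psi_u(z_j)\,dZ^j_u
=X^1_0(\psi_0)+\int_0^tX^{1,\eta}_u\big(\partial_u\psi_u+\tfrac12\psi_u''\big)\,du.
\end{equation}
In particular, $\rho^\eta:=X^{1,\eta}+X^{2,\eta}$ has constant total mass $m$, and
\begin{equation}
\label{E:rho}
\rho^\eta_t(\phi)=\rho^\eta_0(\phi)+\int_0^tX^{1,\eta}_u\big(\tfrac12\phi''\big)\,du
\qquad\mbox{for }\phi\in C^2_b.
\end{equation}
\end{lemma}

\begin{proof}
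Fix the thresholds. Start a Brownian motion at time $\tau_i$ with initial measure
$X^{1,\eta}_{\tau_i}$ and stop it at $z_i$. On $[\tau_i,\tau_{i+1})$, the mass that is
still moving is $X^{1,\eta}$, the hitting time of $z_i$ is distributed as $dA^i=dZ^i$,
and the other $Z^j$ are constant. By Dynkin's formula, both sides of \eqref{E:bal} have
the same increments on this interval. The same is true after $\tau_{n+1}$, without
stopping. At $\tau_{i+1}$, the process $X^{1,\eta}$ jumps by $-\Delta Z^i\delta_{z_i}$,
so the left side does not jump.
\end{proof}

\begin{lemma}
\label{L:mart}
For bounded $\phi$, the process $X^{2,\eta}(\phi)$ is a bounded martingale. For bounded
stopping times $\sigma\le\tau$,
\begin{equation}
\label{E:updown}
\E\Big[\big(X^{2,\eta}_\tau(\phi)-X^{2,\eta}_\sigma(\phi)\big)^2\Big]
\le2m\,\|\phi\|_\infty^2\;\E\big[(R^\eta_\tau-R^\eta_\sigma)^+\big].
\end{equation}
\end{lemma}

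\begin{proof}
The path $A^i$ is measurable with respect to $\cG:=\sigma(W_1,\dots,W_{i-1})$, and
$\{t<\tau_{i+1}\}=\{W_i>A^i_t\}$. So \eqref{E:W} gives $\E[Z^i_t\,|\,\cG]=x_i$ for all
$t$. Let $s<t$ and $G\in\sigma(X^\eta_u,\,u\le s)$. On $\{s<\tau_{i+1}\}$, the path of
$X^\eta$ up to time $s$ is a function of $W_1,\dots,W_{i-1}$. Hence $G$ agrees on this
event with some $G'\in\cG$. Off this event, $Z^i_s=Z^i_t=0$. Therefore
$\E[Z^i_t;G]=x_i\P[G']=\E[Z^i_s;G]$, and $Z^i$ is a martingale.

The martingales $X^{2,\eta}(\phi)$ and $R^\eta$ have finite variation, and their jumps
at $\tau_{i+1}$ differ by the factor $\phi(z_i)$. So their quadratic variations satisfy
$d[X^{2,\eta}(\phi)]\le\|\phi\|_\infty^2\,d[R^\eta]$. The left side of \eqref{E:updown}
is thus at most $\|\phi\|_\infty^2\E[V^2]$, where $V:=R^\eta_\tau-R^\eta_\sigma$. Since
$|V|\le m$ and $\E[V]=0$, we have $\E[V^2]\le m\,\E|V|=2m\,\E[V^+]$.
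\end{proof}

\section{Tightness}
\label{S3}

By \eqref{E:updown}, it suffices to control how fast the dormant mass can
\emph{increase}. We do this in Section~\ref{S3.1} and deduce tightness in
Section~\ref{S3.2}.

\subsection{Growth of the dormant mass}
\label{S3.1}

For $\delta,\ve>0$, define
\[
U^\eta(\delta):=\sup_{0\le s\le t\le s+\delta}\big(R^\eta_t-R^\eta_s\big),
\qquad
\omega(\ve):=\sup_{x\in\R}\,(X^1_0+\mu)\big([x,x+2\ve]\big).
\]
Since $X^1_0+\mu$ is finite and has no atoms, $\omega(\ve)\to0$ as $\ve\downarrow0$.

\begin{proposition}
\label{P:up}
For all $\eta\in(0,1]$ and $\delta,\ve>0$,
\[
\E\big[U^\eta(\delta)\big]\le6\sqrt{m\,\omega(\ve)}+3m\sqrt\delta/\ve.
\]
In particular, $\sup_\eta\E[U^\eta(\delta)]\to0$ as $\delta\downarrow0$.
\end{proposition}

The reason is as follows. A colony can grow quickly only if much wake mass is close by.
The heat flow does not concentrate mass, so this mass must have been released by a
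large colony nearby. But two large thresholds are rarely close to each other.

Write $j\prec i$ if $0<z_i-z_j<\ve$, and let (with $\max\emptyset:=0$)
\[
\Gamma:=\max\{W_i\wedge W_j:\,j\prec i\}.
\]
If $j\prec i$, then $\eta<\ve$, so that $(z_j-\eta,z_j]\subset[z_i-2\ve,z_i]$. Hence,
for every $i$,
\begin{equation}
\label{E:near}
X^1_0\big((z_i-\ve,z_i)\big)+\sum_{j:\,j\prec i}x_j\le\omega(\ve).
\end{equation}

\begin{lemma}
\label{L:det}
For every choice of the thresholds,
$\;U^\eta(\delta)\le\sqrt2\,\big(\Gamma+2\omega(\ve)+2m\sqrt\delta/\ve\big)$.
\end{lemma}

\begin{proof}
Let $0\le s\le t\le s+\delta$. If $t\ge\tau_{n+1}$, then $R^\eta_t-R^\eta_s\le0$.
Otherwise $t\in[\tau_i,\tau_{i+1})$ for some $i\le n$. Then $Z^j_t=0$ for $j<i$, the
function $Z^i$ is nondecreasing on $[0,t]$, and $Z^j$ is constant on $[0,t]$ for $j>i$.
In particular,
\begin{equation}
\label{E:trivial}
R^\eta_t-R^\eta_s\le Z^i_t-Z^i_s\le W_i.
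\end{equation}
We apply \eqref{E:bal} to
\[
\psi_u(x):=\sqrt{\delta/r}\;e^{-d^2/2r},\qquad\mbox{where }r:=t+\delta-u\mbox{ and }d:=|z_i-x|.
\]
This function solves $\partial_u\psi+\frac12\psi''=0$, and $\psi_u(z_i)\ge1/\sqrt2$ for
$u\in[s,t]$. Drop the term $X^{1,\eta}_t(\psi_t)\ge0$ and integrate the terms with
$j<i$ by parts. This gives
\begin{equation}
\label{E:key}
\frac{Z^i_t-Z^i_s}{\sqrt2}\le\int_0^t\psi_u(z_i)\,dZ^i_u
\le\Big(X^1_0+\sum_{j<i}x_j\delta_{z_j}\Big)(\psi_0)
+\int_0^t\sum_{j<i}Z^j_u\;\partial_u\psi_u(z_j)\,du.
\end{equation}
Since $\psi_0\le1\wedge(\sqrt\delta/d)$, the first term on the right is at most
$\omega(\ve)+m\sqrt\delta/\ve$ by \eqref{E:near}. For the second term, note that
\[
\partial_u\psi_u(x)=\frac{\sqrt\delta}{2r^{3/2}}\Big(1-\frac{d^2}{r}\Big)e^{-d^2/2r}
\le\frac{\sqrt\delta}{2r^{3/2}}\,\1_{\{r>d^2\}},
\qquad
\int_c^\infty\frac{\sqrt\delta}{2r^{3/2}}\,dr=\sqrt{\delta/c}.
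\]
The colonies with $z_i-z_j\ge\ve$ have total mass at most $m$ and count only for
$r>\ve^2$. So they contribute at most $m\sqrt\delta/\ve$. At any time, at most one
colony exceeds its initial size, and it does so by less than its threshold. Thus the
colonies $j\prec i$ always have total mass at most $\omega(\ve)+W^*$, where
$W^*:=\max\{W_j:\,j\prec i\}$. As $r\ge\delta$, they contribute at most
$\omega(\ve)+W^*$. Altogether,
\[
Z^i_t-Z^i_s\le\sqrt2\,\big(W^*+2\omega(\ve)+2m\sqrt\delta/\ve\big).
\]
By \eqref{E:trivial}, we may replace $W^*$ by $W_i\wedge W^*\le\Gamma$, and the claim
follows.
\end{proof}

\paragraph{Proof of Proposition~\ref{P:up}.}
By independence, \eqref{E:W} and \eqref{E:near},
\[
\P[\Gamma>w]\le\sum_i\sum_{j:\,j\prec i}\frac{x_ix_j}{w^2}\le\frac{m\,\omega(\ve)}{w^2}.
\]
Hence $\E[\Gamma]\le\int_0^\infty\big(1\wedge m\omega(\ve)w^{-2}\big)\,dw
=2\sqrt{m\,\omega(\ve)}$. Insert this and $\omega(\ve)\le\sqrt{m\,\omega(\ve)}$ into
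Lemma~\ref{L:det}. For the last assertion, take $\ve=\delta^{1/4}$. \qed

\subsection{Tightness of $(X^{1,\eta},X^{2,\eta})$}
\label{S3.2}

We combine the criteria of Aldous (\cite{Al}, \cite[Theorem VI.4.5]{JS}) and Jakubowski
\cite[Theorems 3.1 and 4.6]{Ja}. Let $E$ be Polish and let $\mathbb F\subset C(E)$
separate points and be closed under addition. A family $(\xi^\eta)$ of c\`adl\`ag
$E$-valued processes is tight in $D_E$ if
\begin{itemize}
\item[(i)] for each $T$, there is a compact set that almost surely contains
$\xi^\eta_t$ for all $t\le T$, for every $\eta$;
\item[(ii)] for each $f\in\mathbb F$, we have
$\E|f(\xi^\eta_\tau)-f(\xi^\eta_\sigma)|\to0$ as $\delta\downarrow0$, uniformly in
$\eta$ and in bounded stopping times $\sigma\le\tau\le\sigma+\delta$.
\end{itemize}

\begin{proposition}
\label{P:tight}
The family $(X^\eta)_{\eta\in(0,1]}$ is tight in $D_{M_F\times M_F}$.
\end{proposition}

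\begin{proof}
Choose $\chi\in C_b^2$ with $\1_{\{|x|\ge2\}}\le\chi\le\1_{\{|x|>1\}}$. For $L\ge2$ and
$t\le T$, equation \eqref{E:rho} with $\phi=\chi(\cdot/L)$ gives
\[
\rho^\eta_t(\{|x|\ge2L\})\le X^1_0(\{|x|>L\})+mT\|\chi''\|_\infty L^{-2}.
\]
So (i) follows from Prohorov's theorem. For (ii), take the functions
$f(\nu)=\nu^1(\phi_1)+\nu^2(\phi_2)$ with $\phi_1,\phi_2\in C_b^2$. Then
$f(X^\eta)=\rho^\eta(\phi_1)+X^{2,\eta}(\phi_2-\phi_1)$. By \eqref{E:rho} and
\eqref{E:updown},
\[
\E\big|f(X^\eta_\tau)-f(X^\eta_\sigma)\big|
\le m\|\phi_1''\|_\infty\,\delta+\|\phi_2-\phi_1\|_\infty\sqrt{2m\,\E[U^\eta(\delta)]}.
\]
By Proposition~\ref{P:up}, this tends to $0$ uniformly in $\eta$.
\end{proof}

\section{Identification of the limit points. Proof of Theorem~\ref{T}}
\label{S4}

Let $\eta_k\downarrow0$ be such that $X^k:=X^{\eta_k}$ converges in law to $X$. By
Skorohod's representation theorem, we may assume almost sure convergence. Then there
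are increasing homeomorphisms $\lambda_k$ of $[0,\infty)$ with
\begin{equation}
\label{E:conv}
\lambda_k(t)\to t\quad\mbox{and}\quad X^k_{\lambda_k(t)}\to X_t,
\qquad\mbox{locally uniformly in }t.
\end{equation}
In particular $X^k_t\to X_t$ at all continuity points of $X$, and $X$ starts in
$(X^1_0,\mu)$. By dominated convergence, \eqref{E:rho} yields
\begin{equation}
\label{E:rholim}
(X^1_t+X^2_t)(\phi)=(X^1_0+X^2_0)(\phi)+\int_0^tX^1_s\big(\tfrac12\phi''\big)\,ds
\qquad\mbox{for }\phi\in C_b^2.
\end{equation}
So the first equation in \eqref{E:SPDE} follows from the second one.

The total dormant mass $R:=X^2(\1)$ takes values in $[0,m]$ and is a martingale for the
filtration of $X$. Indeed, let $s_1,\dots,s_j\le s<t$ lie outside the countable set of
fixed discontinuity times of $X$, and let $g$ be bounded and continuous. The identity
$\E[(R_t-R_s)\,g(X_{s_1},\dots,X_{s_j})]=0$ holds for $X^k$ by Lemma~\ref{L:mart} and
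passes to the limit. The remaining times are covered by right continuity.

\subsection{Paths of the limit}

Define $\ell$ and $Y$ by \eqref{E:lY}, with $Y_s:=0$ for $s<0$, and write
$I_s:=I(X_{s-})$. The next two lemmas hold almost surely.

\begin{lemma}
\label{L:shape}
We have $X^2_t=Y_t\,\delta_{\ell_t}+\mu|_{(\ell_t,1]}$ for all $t$. The path $\ell$ is
continuous and nondecreasing. The path $Y$ is c\`adl\`ag, starts in $0$, and each of
its jumps is a jump to $0$.
\end{lemma}

\begin{proof}
Consider the map $\Phi(l,y):=y\,\delta_l+\mu|_{(l,1]}$ on $[0,1]\times[0,m]$. It is
continuous because $\mu$ has no atoms. Since $\mu$ has support $[0,1]$, the formulas
\eqref{E:lY} recover $(l,y)$ from $\Phi(l,y)$. Thus $\Phi$ is a homeomorphism onto a
compact subset of $M_F$.

For $X^k$, put $(\ell^k_t,Y^k_t):=(z_i,Z^i_t)$ on $[\tau_i,\tau_{i+1})$ and
$(\ell^k_t,Y^k_t):=(z_n,0)$ for $t\ge\tau_{n+1}$. The measure $X^{2,k}_t$ arises from
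$\Phi(\ell^k_t\wedge1,Y^k_t)$ by moving mass over distances of at most $\eta_k$. By
\eqref{E:conv}, $X^2$ therefore takes values in the image of $\Phi$. As $\Phi^{-1}$ is
uniformly continuous,
\begin{equation}
\label{E:convlY}
\big(\ell^k_{\lambda_k(t)},Y^k_{\lambda_k(t)}\big)\to(\ell_t,Y_t)
\qquad\mbox{locally uniformly in }t.
\end{equation}
Now $\ell^k$ is nondecreasing with jumps of size $\eta_k$. The path $Y^k$ jumps only at
waking times, and its value at such a time is at most
$\max_ix_i\le\omega(\eta_k)\to0$. The claims follow.
\end{proof}

\begin{lemma}
\label{L:exc}
Assume that $Y>0$ on $[t_0,t_1)$, where $t_0<t_1<\infty$. Then $\ell$ is constant on
$[t_0,t_1]$, the function $s\mapsto Y_{s-}I_s$ is nonnegative and continuous on
$(t_0,t_1]$, and
\begin{equation}
\label{E:drift}
Y_t=Y_{t_0}+\int_{t_0}^tY_{s-}I_s\,ds\qquad\mbox{for }t\in[t_0,t_1).
\end{equation}
\end{lemma}

\begin{proof}
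Let $t\in(t_0,t_1)$. By Lemma~\ref{L:shape}, $Y$ is continuous on $[t_0,t]$ and hence
bounded away from $0$ there. For large $k$, \eqref{E:convlY} gives
$Y^k>\omega(\eta_k)$ on $[\lambda_k(t_0),\lambda_k(t)]$, so this interval contains no
waking time. Thus $\ell^k$ has a constant value $l_k$ on it, and
\[
X^{1,k}_{\lambda_k(t)}=S^{l_k}_{\lambda_k(t)-\lambda_k(t_0)}X^{1,k}_{\lambda_k(t_0)}.
\]
For $\phi$ bounded and continuous, the expectation in \eqref{E:S} is bounded and jointly
continuous in $(t,y,z)$ for $t>0$, because $\max_{[0,1]}B$ has no atoms. So we may let
$k\to\infty$. We obtain that $\ell$ has a constant value $z$ on $[t_0,t_1]$ and that
$X^1_t=S^z_{t-t_0}X^1_{t_0}$.

For $s\in(t_0,t_1]$, it follows that $X^1_{s-}=S^z_{s-t_0}X^1_{t_0}$. By
\eqref{E:dens}, its density $v_s(x)$ is smooth in $(s,x)$ for $x\le z$, solves the heat
equation there, and vanishes for $x\ge z$. With $\partial_x^-$ denoting the left
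derivative, the definition of $I$ gives
\[
Y_{s-}I_s=-\tfrac12\partial^-_xv_s(z)=-\frac{d}{ds}\int_{-\infty}^zv_s(x)\,dx.
\]
This is continuous in $s$ and nonnegative. Finally, $X^1_s(\1)+Y_s=m-\mu((z,1])$ on
$[t_0,t_1)$ by \eqref{E:rholim}, which proves \eqref{E:drift}.
\end{proof}

If $Y_{s-}>0$, then Lemma~\ref{L:exc} applies with $t_1=s$ and shows that
$Y_{s-}I_s=\lim_{j\to\infty}j\,(Y_{s-}-Y_{(s-1/j)-})$. If $Y_{s-}=0$, then $I_s=0$.
Hence the process $(I_s)$ is nonnegative and predictable.

\subsection{The driving noise}

Let $J(ds)$ be the counting measure of the jump times of $Y$. By Lemma~\ref{L:shape},
\[
Y_t=R_t-\mu((\ell_t,1])
\]
differs from the martingale $R$ by a continuous monotone process. So $Y$ is a
semimartingale with $[Y]=[R]$, and $\Delta R_s=-Y_{s-}$ at the atoms of $J$.

\begin{lemma}
\label{L:R}
For $\phi\in C_b^2$, $\ve>0$ and bounded predictable $H$,
\begin{align}
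X^2_t(\phi)-X^2_0(\phi)&=\int_0^t\phi(\ell_s)\,dR_s,\label{E:R1}\\
\int_0^t\1_{\{Y_{s-}=0\}}\,d[R]_s&=0,\label{E:R2}\\
\int_0^tH_s\1_{\{Y_{s-}>\ve\}}\,dR_s
&=\int_0^tH_s\1_{\{Y_{s-}>\ve\}}\,Y_{s-}\,\big(I_s\,ds-J(ds)\big).\label{E:R3}
\end{align}
\end{lemma}

\begin{proof}
By Lemma~\ref{L:exc}, the set $\{s:Y_{s-}>0\}$ is covered by countably many intervals
on which $\ell$ is constant. Hence $Y_{s-}\,d\ell_s=0$. Apply the product rule to
$X^2_t(\phi)=\phi(\ell_t)Y_t+\int_{(\ell_t,1]}\phi\,d\mu$ to get
\[
dX^2_t(\phi)=\phi(\ell_t)\,dY_t+Y_{t-}\phi'(\ell_t)\,d\ell_t
+\phi(\ell_t)\,d\big(\mu((\ell_t,1])\big)=\phi(\ell_t)\,dR_t.
\]
This is \eqref{E:R1}.

The occupation times formula \cite[Section IV.7]{Pr} states that
$\int_0^tg(Y_{s-})\,d[Y]^c_s=\int_\R g(y)L^y_t\,dy$ for bounded Borel $g$. Here $[Y]^c$
is the continuous part of $[Y]$ and $L^y$ is the local time of $Y$. Take
$g=\1_{\{0\}}$. Since $Y$ does not jump from $0$, we get \eqref{E:R2}.

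For \eqref{E:R3}, define stopping times by $\beta_0:=0$ and
\[
\alpha_j:=\inf\{t\ge\beta_{j-1}:\,Y_t>\ve\},\qquad
\beta_j:=\inf\{t\ge\alpha_j:\,Y_t=0\}.
\]
By Lemma~\ref{L:exc}, $\ell$ is constant and $Y$ increases according to
\eqref{E:drift} on $[\alpha_j,\beta_j)$. If $\beta_j<\infty$, then $Y$ jumps at
$\beta_j$ from above $\ve$ to $0$. Thus $\beta_j\to\infty$ and
$\{s:Y_{s-}>\ve\}=\bigcup_j(\alpha_j,\beta_j]$. For $H=1$, the left side of
\eqref{E:R3} is therefore the finite sum
$\sum_j(Y_{\beta_j\wedge t}-Y_{\alpha_j\wedge t})$, which equals the right side by
\eqref{E:drift}. The general case follows by integrating $H$ against this process of
finite variation.
\end{proof}

We use the following case of the representation theorem \cite[Theorem II.7.4]{IW}. Let
$\pi(ds,dy)$ be an adapted point process with marks $y\in(0,\infty)$ and
$\E[\pi((0,t]\times(\ve,\infty))]<\infty$ for all $t,\ve>0$. Assume that its
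compensator is $I_s\,ds\,\delta_{V_s}(dy)$, where $I$ and $V$ are nonnegative and
predictable and $I=0$ on $\{V=0\}$. Then an extension of the filtered probability space
carries a point process $\cN$ that is Poisson for the extended filtration, with
intensity $ds\,da$, such that for Borel sets $C\subset(0,\infty)$
\begin{equation}
\label{E:rep}
\pi\big((0,t]\times C\big)=\int_0^t\int_0^\infty\1_C(V_s)\,\1_{[0,I_s]}(a)\,\cN(ds,da).
\end{equation}

\paragraph{Proof of Theorem~\ref{T}.}
Tightness is Proposition~\ref{P:tight}. It remains to construct $\cN$ and to verify the
second equation in \eqref{E:SPDE}. We have
\begin{equation}
\label{E:L2}
\E\Big[\int_0^\infty Y_{s-}^2\,J(ds)\Big]\le\E\big[[R]_\infty\big]\le m^2.
\end{equation}
In particular, $J(\{s:Y_{s-}>\ve\})$ is integrable. Taking $H_s=1/(Y_{s-}\vee\ve)$ in
\eqref{E:R3}, we see that
\[
\int_0^t\1_{\{Y_{s-}>\ve\}}\big(J(ds)-I_s\,ds\big),\qquad t\ge0,
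\]
is a martingale for every $\ve>0$. So $\pi(ds,dy):=J(ds)\,\delta_{Y_{s-}}(dy)$ has the
compensator $I_s\,ds\,\delta_{Y_{s-}}(dy)$. Let $\cN$ be as in \eqref{E:rep} with
$V_s=Y_{s-}$, and let $\cM:=\cN-ds\,da$. By \eqref{E:rep} with $C=(\ve,\infty)$,
equation \eqref{E:R3} with $H_s=\phi(\ell_s)=\phi(\ell_{s-})$ becomes
\[
\int_0^t\1_{\{Y_{s-}>\ve\}}\phi(\ell_s)\,dR_s
=-\int_0^t\int_0^\infty\1_{\{Y_{s-}>\ve\}}\,Y_{s-}\,\phi(\ell_{s-})\,
\1_{[0,I_s]}(a)\,\cM(ds,da).
\]
Let $\ve\downarrow0$. By \eqref{E:R1} and \eqref{E:R2}, the left side converges in
$L^2$ to $X^2_t(\phi)-X^2_0(\phi)$. By \eqref{E:L2}, we have
$\E[\int_0^\infty Y_{s-}^2I_s\,ds]\le m^2$. Hence \eqref{E:M} defines a square
integrable martingale, and the right side converges in $L^2$ to $-M_t(\phi)$. By right
continuity, almost surely $X^2_t(\phi)=X^2_0(\phi)-M_t(\phi)$ for all $t$. Together
with \eqref{E:rholim}, this is \eqref{E:SPDE}. \qed

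\end{document}
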